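\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\aM}{\alpha_{\max}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the limit theorems for a skew product with a
neutral curve\footnote{\emph{keywords}: intermittency, inducing,
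central limit theorem, stable laws.
\emph{2020 Mathematics Subject Classification:} 37A50, 37C40, 60F05}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gou\"ezel's theorem on the
invariant measure and the normal and stable limit laws of a skew
product with a curve of neutral points. The limit laws come from a
telescoping identity for characteristic functions, without spectral
perturbation theory or maximal inequalities. The proof needs no
restriction on the largest exponent along the curve.
\end{abstract}

\section{Introduction}

When an expanding map has neutral points, its orbits linger near them,
and the longest visits decide whether Birkhoff sums have Gaussian or
stable fluctuations. For interval maps, see \cite{LSV99,Gou04}.
Gou\"ezel \cite{Gou07} established this dichotomy for a map of the
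cylinder with a circle of neutral points, along which the order of
tangency varies. The purpose of this article is to prove his results
in a simpler way.

For $\alpha>0$, consider the interval map
\[
T_\alpha(x)=\begin{cases}
x(1+(2x)^\alpha) & \text{if } 0\leq x\leq 1/2,\\
2x-1 & \text{if } 1/2<x\leq 1.
\end{cases}
\]
Let $S^1=\R/\mathbb{Z}$, and let $\alpha:S^1\to(0,\infty)$ be a
function with minimum $a$ and maximum $\aM$. Our assumptions are:
\begin{enumerate}
\item $\alpha$ is of class $C^2$, and $a<1$.
\item The minimum is attained at a single point $\omega_*$, and
$\alpha''(\omega_*)>0$.
\end{enumerate}
The skew product acts on $S^1\times[0,1]$ by
\[
T(\omega,x)=(F\omega,T_{\alpha(\omega)}(x)),\qquad F\omega=4\omega.
\]

Section \ref{sec:measure} shows that $T$ has a unique absolutely
continuous invariant probability measure $m$, with a density $h$ which
is locally Lipschitz on $S^1\times(0,1]$ (Theorem \ref{thm:measure}).
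Section \ref{sec:abstract} contains a limit theorem valid for any
ergodic map. Section \ref{sec:Xn} describes long visits to the neutral
curve, using a concentration inequality from Appendix \ref{app}. These
are combined in Section \ref{sec:limit} to give the following result
(Theorem \ref{thm:limit} is the full statement, for H\"older
observables).

\begin{thm*}
Let
\begin{equation}\label{eq:A}
A=\frac14\left(a^{3/2}\sqrt{\frac{2\pi}{\alpha''(\omega_*)}}
\right)^{-1/a}\int_{S^1}h(\omega,1/2)\dd\omega.
\end{equation}
For a Lipschitz function $f:S^1\times[0,1]\to\R$ with $\int f\dd m=0$,
put $c=\int_{S^1}f(\omega,0)\dd\omega$ and
$S_nf=\sum_{k<n}f\circ T^k$. The following convergences hold in
distribution under $m$.
\begin{itemize}
\item If $a<1/2$ or $c=0$, then $S_nf/\sqrt n\to\cN(0,\sigma^2)$ for
some $\sigma^2\geq0$.
\item If $a=1/2$ and $c\neq0$, then
$S_nf/\sqrt{c^2An(\ln n)^2/4}\to\cN(0,1)$.
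\item If $a>1/2$ and $c\neq0$, then $S_nf/(n^a\sqrt{a\ln n})$ tends to
an explicit stable law of index $1/a$.
\end{itemize}
\end{thm*}

We know of no proof of these limit laws other than that of
\cite{Gou07}. It builds a Markov partition with the help of admissible
curves and the Koebe principle, applies the spectral perturbation
theory of \cite{AD01} to the induced map, and returns to $T$ by the
method of \cite{MT04}. It also needs the moment bounds of
\cite{Pen02} and a maximal inequality. The main simplification here is
Theorem \ref{thm:abstract}, which replaces both the perturbation theory
and the passage back to $T$. The geometric estimates reduce to one
inequality (Lemma \ref{lem:branch}), and the estimates on long visits
to one set of typical angles (Proposition \ref{prop:Xn}). From outside
we use only textbook results and McDiarmid's inequality.

Several ingredients are borrowed. The inducing set, the variable
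$x^{-a}$ and the idea of improving a rough bound on it are those of
\cite{Gou07}. Lemma \ref{lem:branch} is a two-dimensional form of an
inequality of Bose, Quas and Tanzi \cite[Section 3]{BQT21}, who study
independent random parameters. Invariant cones of densities were used
for $T_\alpha$ in \cite{LSV99}. Concentration inequalities were brought
to these return times, for finitely many parameter values, in
\cite{BBD14,BB16}. We also use Gordin's decomposition \cite{Gor69},
Eagleson's argument \cite{Eag76,Zwe07}, and the idea of Stein and
Tikhomirov of seeking an approximate linear equation for a
characteristic function \cite{Tik80}. Luzzatto and Rizwanullah
\cite{LR26} have recently obtained a full branch induced map and an
invariant measure for a larger class of skew products; they do not
treat limit laws.

\begin{rmq}
Our statements differ from those of \cite{Gou07} (we refer throughout
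to the arXiv version) in two ways. First, the hypotheses $\aM<1$ and
$\aM<3a/2$ are dropped, and the condition on $\gamma$ in Theorem
\ref{thm:limit} is weaker. Second, \eqref{eq:A} corrects a numerical
slip: \cite{Gou07} has $\pi/2$ in place of $2\pi$. In the proof of
Lemma 4.2 there, the set $\{\alpha-a<b\}$ is given the asymptotic
length $\sqrt{2b/\alpha''(\omega_*)}$, but it extends that far on
\emph{each} side of $\omega_*$. The printed value of $A$ must therefore
be multiplied by $2^{-1/a}$.
\end{rmq}

The letter $C$ denotes positive constants which may change from line to
line, and $u_n\sim v_n$ stands for $u_n/v_n\to1$. Integrals with no
measure indicated are taken with respect to Lebesgue measure.

\section{The invariant measure}\label{sec:measure}

Let $\cX=S^1\times(0,1]$ and $Y=S^1\times(1/2,1]$. On $\cX\setminus Y$,
the map $T$ increases $x$ by at least $x(2x)^{\aM}$, so every orbit in
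$\cX$ enters $Y$. Let $\phi:Y\to\{1,2,\dots\}$ be the first return time
and $T_Y=T^\phi$ the induced map.

\subsection{Inverse branches}

Cut the circle at $0$, identify $\cX$ with $[0,1)\times(0,1]$, and give
this rectangle the distance
\[
d((\omega,x),(\omega',x'))=K|\omega-\omega'|+|\ln x-\ln x'|,
\]
where $K\geq1$ is a constant. The map $T$ has eight inverse branches,
each of class $C^1$ on the whole rectangle, with first coordinate
$(\omega+j)/4$ for some $j\in\{0,1,2,3\}$. The four with values in $Y$
will be called \emph{upper}, and the others \emph{lower}. Write
$J_\psi=\det D\psi$ for the usual Jacobian of a map $\psi$, and
$M=1+\aM$.

\begin{lem}\label{lem:branch}
If $K$ is large enough, the upper branches are $\frac12$-Lipschitz, and
every composition $\psi$ of inverse branches satisfies
\begin{equation}\label{eq:branch}
|\ln J_\psi(z)-\ln J_\psi(z')|+M\,d(\psi z,\psi z')\leq M\,d(z,z')
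\qquad(z,z'\in\cX).
\end{equation}
In particular, $\psi$ is $1$-Lipschitz.
\end{lem}

\begin{proof}
Inequality \eqref{eq:branch} is stable under composition, so we
consider a single branch. Put $s=\ln x$, and give a tangent vector
$\xi=(\dot\omega,\dot s)$ the norm $|\xi|=K|\dot\omega|+|\dot s|$.
On $Y$, the Jacobian $J_T$ is constant and $T$ multiplies $\dot s$ by
$2x/(2x-1)\geq2$, so $|DT\xi|\geq2|\xi|$.

Outside $Y$, let $u=(2x)^{\alpha(\omega)}\leq1$. Then $T$ sends $s$ to
$s+\ln(1+u)$, and $J_T=4(1+(1+\alpha)u)$. As $u\ln u$ is bounded,
$\dot u=\alpha u\dot s+O(|\dot\omega|)$. Hence, with $C$ independent of
$K$,
\begin{align*}
|DT\xi|-|\xi|&\geq\frac{\alpha u}{1+u}|\dot s|+(3K-C)|\dot\omega|,\\
|D(\ln J_T)\xi|&\leq M\frac{\alpha u}{1+u}|\dot s|+C|\dot\omega|.
\end{align*}
For $K\geq C$ we get $|D(\ln J_T)\xi|+M|\xi|\leq M|DT\xi|$, which also
holds on $Y$. Join $z$ to $z'$ by a segment in the coordinates
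$(\omega,s)$, and integrate these inequalities along its image under
$\psi$.
\end{proof}

Fix such a $K$. Let $\cH$ be the family of compositions
$\psi=\psi_1\circ\dots\circ\psi_n$, of any length $|\psi|=n\geq1$, in
which $\psi_1$ is upper and the other branches are lower. These maps
are $\frac12$-Lipschitz on $\cX$. The sets $\psi(Y)$ form a partition
of $Y$, and on $\psi(Y)$ we have $\phi=|\psi|$ and $T_Y=\psi^{-1}$.

\subsection{The density}

\begin{prop}\label{prop:density}
There is a $T$-invariant probability density $h$, positive and
continuous on $S^1\times(0,1]$, such that $\ln h$ is $M$-Lipschitz for
$d$.
\end{prop}

\begin{proof}
Split the transfer operator of $T$ for Lebesgue measure as $P_++P_-$,
according to upper and lower branches. For $u\geq0$ on $Y$, define a
function \emph{on all of $\cX$} by
\[
Ru=\sum_{\psi\in\cH}J_\psi\cdot u\circ\psi=\sum_{k\geq0}P_-^kP_+u.
\]
The sets $\psi(\cX)$ with $|\psi|=n$ partition $\{\phi\geq n\}$. A
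change of variables therefore gives $\int_YRu=\int_Yu$ and
$\int_{\cX}Ru=\int_Y\phi u$.

Let $\cC$ be the set of positive functions $u$, continuous on the
cylinder $Y$, such that $\int_Yu=1$ and $u(z)\leq e^{Md(z,z')}u(z')$
for all $z,z'$. It is convex, and compact in the uniform norm by the
Arzel\`a--Ascoli theorem. Let $u\in\cC$. By \eqref{eq:branch}, each
term of $Ru$ satisfies the same inequality on $\cX$. So does the sum,
which is finite since $\int_YRu=1$. It is continuous across the cut,
because at $\omega=0$ and at $\omega=1$ it runs over the same points of
the cylinder.

Thus $u\mapsto(Ru)|_Y$ preserves $\cC$, and it is continuous since $R1$
is bounded on $Y$. Any limit point of the Ces\`aro averages of an orbit
is a fixed point $u\in\cC$. The function $h=Ru$ extends $u$, whence
\[
(P_++P_-)h=P_+u+P_-Ru=Ru=h.
\]
Its integral $\int_Y\phi u$ is finite by the tail estimate
\eqref{eq:Lebtail} below, whose proof does not use $h$. It remains to
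normalize.
\end{proof}

\subsection{Mixing of the induced map}

Let $m=h\Leb$. The map $T_Y$ preserves $m|_Y$, and its transfer
operator for this measure is
\[
\cL u=\sum_{\psi\in\cH}\pi_\psi\cdot u\circ\psi,\qquad
\pi_\psi=\frac{J_\psi\cdot h\circ\psi}{h}.
\]
We have $\sum\pi_\psi=1$ on $Y$, and $\ln\pi_\psi$ is $2M$-Lipschitz by
\eqref{eq:branch}. For $\theta\in(0,1]$, let $\norm{\cdot}_\theta$ be
the sum of the supremum norm and the $\theta$-H\"older constant on
$(Y,d)$. Since $Y$ is bounded and $\int_Y\pi_\psi\dd m=m(\psi Y)$, we
get $\norm{\pi_\psi}_\theta\leq Cm(\psi Y)$. Consequently,
\begin{equation}\label{eq:regular}
\norm{\cL u}_\theta\leq
C\sum_{\psi\in\cH}m(\psi Y)\norm{u\circ\psi}_\theta.
\end{equation}

The next lemma is the usual coupling argument, written with a concave
function of the distance (as in \cite{Ebe16}, for instance).

\begin{lem}\label{lem:decay}
There is $\lambda<1$ such that
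$\norm{\cL^nu}_\infty\leq C\lambda^n\norm{u}_\theta$ for every real
$\theta$-H\"older function $u$ with $\int_Yu\dd m=0$.
\end{lem}

\begin{proof}
For $z\neq z'$ in $Y$, write $r=d(z,z')^\theta$. As $r$ is bounded,
there is a constant $B$ such that
$\pi_\psi(z')\geq e^{-Br}\pi_\psi(z)$ for all $\psi,z,z'$. Choose $H$
so large that $H':=B+2^{-\theta}H<H$, and set
\[
[u]=\sup_{z\neq z'}\frac{|u(z)-u(z')|}{1-e^{-Hr}}.
\]
Suppose that $[u]\leq1$, so that the oscillation of $u$ is at most $1$.
Both $\pi_\psi(z)$ and $\pi_\psi(z')$ are at least
$e^{-Br}\pi_\psi(z)$. These common parts have total mass $e^{-Br}$, and
each of the two remainders has mass $1-e^{-Br}$. Since every $\psi$
halves distances,
\[
|\cL u(z)-\cL u(z')|\leq e^{-Br}(1-e^{-2^{-\theta}Hr})+(1-e^{-Br})
=1-e^{-H'r}.
\]
For bounded $r$, this is at most $\lambda(1-e^{-Hr})$ with a fixed
$\lambda<1$. Hence $[\cL u]\leq\lambda[u]$. Finally,
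$[u]\leq C\norm{u}_\theta$, and $\norm{v}_\infty\leq[v]$ when $v$ has
mean zero.
\end{proof}

\begin{thm}\label{thm:measure}
The measure $m$ is ergodic, and it is the only absolutely continuous
invariant probability measure of $T$. Its density is Lipschitz on the
compact subsets of $S^1\times(0,1]$.
\end{thm}

\begin{proof}
If $T^{-1}E=E$, then $E\cap Y$ is $T_Y$-invariant. For $u$ as in Lemma
\ref{lem:decay}, $\int_{E\cap Y}u\dd m=\int_{E\cap Y}\cL^nu\dd m\to0$.
So $1_E$ is almost everywhere constant on $Y$, and hence on
$\cX=\bigcup T^{-n}Y$. Uniqueness follows from ergodicity, as $m$ is
equivalent to $\Leb$. The regularity of $h$ is contained in Proposition
\ref{prop:density}.
\end{proof}

\section{A limit theorem for ergodic maps}\label{sec:abstract}

In this section, $T$ is any ergodic measure preserving map of a
probability space $(\cX,m)$, and $Y$ is any set of positive measure. We
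keep the notation $\phi$, $T_Y$, and let $\cL$ be the transfer operator
defined by $\int_Yu\cdot v\circ T_Y\dd m=\int_Y\cL u\cdot v\dd m$. For
a function $v$ on $\cX$, put $v_Y=\sum_{j<\phi}v\circ T^j$ on $Y$.
Kac's formula \cite[Section 1.5]{Aar97} states that
$\int_Yv_Y\dd m=\int v\dd m$ for $v\in L^1(m)$.

\begin{thm}\label{thm:abstract}
Let $f:\cX\to\R$ be bounded and measurable, and write
$f_Y=g+\chi\circ T_Y-\chi$ with $\chi:Y\to\R$ bounded and measurable.
Let $t_n\to0$ be real numbers. Assume that the functions
\[
G_n=n\,\cL(e^{it_ng}-1)
\]
form a relatively compact subset of $L^1(Y)$, and that
$\int_YG_n\dd m\to\kappa\in\mathbb{C}$. Then
$\int e^{it_nS_nf}\dd m\to e^\kappa$.
\end{thm}

The proof uses the following form of Eagleson's argument.

\begin{lem}\label{lem:eagleson}
For $v\in L^1(m)$, the quantity
\[
\Delta_t(v)=\sup_{k\geq0}\left|\int v\,e^{itS_kf}\dd m-
\int v\dd m\int e^{itS_kf}\dd m\right|
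\]
tends to $0$ with $t$, uniformly for $v$ in a compact subset of
$L^1(m)$.
\end{lem}

\begin{proof}
Each $\Delta_t$ is a seminorm bounded by $2\norm{\cdot}_{L^1}$, so it
is enough to prove convergence on a set with dense span. By the mean
ergodic theorem, the constants and the functions $u-u\circ T$ with
$u\in L^1$ form such a set. On constants, $\Delta_t$ vanishes. Moreover,
\[
\int(u-u\circ T)e^{itS_kf}\dd m=
\int u\circ T\cdot(e^{itS_kf\circ T}-e^{itS_kf})\dd m
\]
is bounded by $2|t|\norm{f}_\infty\norm{u}_{L^1}$, since
$S_kf\circ T-S_kf=f\circ T^k-f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Write $t=t_n$, $Z_k=e^{itS_kf}$ and $\Phi_k=\int Z_k\dd m$. Let
$0\leq N\leq n$. All the terms $o(1)$ below refer to $n\to\infty$ and
are uniform in $N$ and $k$.

The function $U=\sum_{k<N}Z_k$ satisfies $e^{itf}\,U\circ T-U=Z_N-1$.
Compose with $T^j$, multiply by $Z_j$, and sum over $0\leq j<\phi$. The
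left side telescopes to $e^{itf_Y}U\circ T_Y-U$. After multiplication
by $e^{it\chi}$, and with $V=e^{it\chi}U$, we obtain on $Y$
\begin{equation}\label{eq:telescope}
e^{itg}\,V\circ T_Y-V=\sum_{j<\phi}e^{it\chi}Z_j\cdot(Z_N-1)\circ T^j.
\end{equation}

Integrate \eqref{eq:telescope} over $Y$. On the right, replacing the
factors $e^{it\chi}Z_j$ by $1$ changes the integral by at most
\[
2\int_Y\sum_{j<\phi}|e^{it(\chi+S_jf)}-1|\dd m.
\]
This tends to $0$ by dominated convergence, as $\phi$ is integrable. By
Kac's formula, the right side thus gives $\Phi_N-1+o(1)$. The left side
gives
\[
\int_Y(\cL e^{itg}-1)V\dd m=
\frac1n\sum_{k<N}\int_YG_ne^{it\chi}Z_k\dd m.
\]
Here $e^{it\chi}\to1$ uniformly, so Lemma \ref{lem:eagleson}, applied
to $1_YG_n$, shows that the $k$-th integral is $\kappa\Phi_k+o(1)$. We
have proved that
\[
\Phi_N=1+\frac\kappa n\sum_{k<N}\Phi_k+o(1)\qquad(0\leq N\leq n).
\]
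Without the error term, the solution would be $(1+\kappa/n)^N$. If
$\epsilon_n\to0$ bounds the error, induction on $N$ gives
$|\Phi_N-(1+\kappa/n)^N|\leq\epsilon_n(1+|\kappa|/n)^N$. Take $N=n$.
\end{proof}

\section{Long visits to the neutral curve}\label{sec:Xn}

From now on, $T$ is the skew product again. Let $X_0=1$, and let
$X_n(\omega)\in(0,1/2]$ be defined by
$T_{\alpha(\omega)}(X_n(\omega))=X_{n-1}(F\omega)$. The orbit of
$(\omega,x)$ first meets $Y$ at time $n$ exactly when
$X_{n+1}(\omega)<x\leq X_n(\omega)$. Hence
\begin{equation}\label{eq:phiX}
\{\phi>n\}=\{(\omega,x):0<2x-1\leq X_n(F\omega)\}.
\end{equation}
Set
\[
\Lambda=\sqrt{\frac{2\pi a}{\alpha''(\omega_*)}},\qquad
\xi_n=\frac12\left(\frac{\sqrt{\ln n}}{a\Lambda n}\right)^{1/a}.
\]
Let $f$ be a $\theta$-H\"older function on $S^1\times[0,1]$, let
$c=\int f(\omega,0)\dd\omega$, and let $\gamma$ be such that
\begin{equation}\label{eq:gamma}
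0<\gamma\leq a/2,\qquad|f(\omega,x)-f(\omega,0)|\leq Cx^\gamma.
\end{equation}
One may always take $\gamma=\min(\theta,a/2)$.

\begin{prop}\label{prop:Xn}
There are sets $\Omega_n\subset S^1$, whose complements have measure
$O(n^{-l})$ for every $l$, such that
\[
x\sim\xi_n\qquad\text{and}\qquad
S_nf(\omega,x)=cn+O(n^{1-\gamma/a}\ln^3n)
\]
as $n\to\infty$, uniformly for $\omega\in\Omega_n$ and
$X_{n+1}(\omega)<x\leq X_n(\omega)$.
\end{prop}

Taking $x=X_n(\omega)$ and using \eqref{eq:phiX}, we get in particular
\begin{equation}\label{eq:Lebtail}
\Leb(\phi>n)=\frac12\int X_n\sim\frac{\xi_n}2,
\end{equation}
which is summable since $a<1$.

\begin{proof}[Proof of Proposition \ref{prop:Xn}]
Let $\beta=\alpha/a-1\geq0$. For $w\geq1$, the function $w^{-\beta}$ on
$S^1$ has Lipschitz constant at most $C\ln w$. By Laplace's method,
\[
\int w^{-\beta}=\int e^{-(\alpha-a)(\ln w)/a}\sim
\frac{\Lambda}{\sqrt{\ln w}}\qquad(w\to\infty).
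\]
Let $n$ be large, and put $w_-=n/\ln^7n$, $w_+=n+1$ and
$\omega_k=F^{n-k}\omega$. Define $\Omega_n$ as the set of $\omega$ such
that
\begin{equation}\label{eq:good}
\left|\sum_{j=1}^kv(\omega_j)-k\int v\right|\leq\sqrt k\,\ln^2n
\qquad(1\leq k\leq n)
\end{equation}
for the three functions $v=w_-^{-\beta}$, $v=w_+^{-\beta}$ and
$v=f(\cdot,0)$. Their $\theta$-H\"older constants are $O(\ln n)$. By
Lemma \ref{lem:concentration} and the invariance of $\Leb$ under $F$,
the complement of $\Omega_n$ has measure at most $6ne^{-(\ln n)^2/C}$.

Take $(\omega,x)$ as in the statement. For $0\leq k\leq n$, write
$T^{n-k}(\omega,x)=(\omega_k,x_k)$ and $y_k=(2x_k)^{-a}$. Then $y_0<1$,
and $y_k\geq1$ for $k\geq1$. For $k\geq1$, the definition of $T$ reads
$y_{k-1}=y_k(1+u_k)^{-a}$, where
$u_k=y_k^{-1-\beta(\omega_k)}\leq1/y_k$. Since
$au(1+u)^{-2}\leq1-(1+u)^{-a}\leq au$ for $u\geq0$, we obtain
\begin{equation}\label{eq:step}
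\frac{a\,y_k^{-\beta(\omega_k)}}{(1+1/y_k)^2}\leq y_k-y_{k-1}\leq
a\,y_k^{-\beta(\omega_k)}.
\end{equation}

The increments are at most $1$, so $y_k\leq w_+$. Summing the lower
bound and using \eqref{eq:good}, we find
\[
y_k\geq\frac a4\sum_{j=1}^kw_+^{-\beta(\omega_j)}\geq
\frac a4\left(\frac{\Lambda k}{2\sqrt{\ln n}}-\sqrt k\,\ln^2n\right).
\]
Use this when $k\geq\ln^6n$, and $y_k\geq1$ otherwise. For large $n$,
it follows that
\begin{equation}\label{eq:rough}
y_k\geq k/\ln^6n\qquad(1\leq k\leq n).
\end{equation}

In particular, $w_-\leq y_k\leq w_+$ for $k\geq n/\ln n$. Summing
\eqref{eq:step} again, we get
\[
\frac{a}{(1+1/w_-)^2}\sum_{k=1}^nw_+^{-\beta(\omega_k)}-\frac n{\ln n}
\leq y_n\leq a\sum_{k=1}^nw_-^{-\beta(\omega_k)}+\frac n{\ln n}+1.
\]
By \eqref{eq:good}, both sums are equivalent to
$\Lambda n/\sqrt{\ln n}$. Hence $y_n\sim a\Lambda n/\sqrt{\ln n}$, that
is, $x\sim\xi_n$.

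Finally, $S_nf(\omega,x)=\sum_{k=1}^nf(\omega_k,x_k)$. By
\eqref{eq:gamma}, \eqref{eq:good} and \eqref{eq:rough},
\[
|S_nf(\omega,x)-cn|\leq\sqrt n\,\ln^2n+
C\sum_{k=1}^n\left(\frac{\ln^6n}{k}\right)^{\gamma/a}
\leq Cn^{1-\gamma/a}\ln^3n.\qedhere
\]
\end{proof}

\section{Limit laws}\label{sec:limit}

\begin{thm}\label{thm:limit}
Let $f:S^1\times[0,1]\to\R$ be H\"older, with $\int f\dd m=0$. Let
$c=\int f(\omega,0)\dd\omega$ and $p=1/a$, and let $A$ be given by
\eqref{eq:A}. Then $S_nf/B_n$ converges in distribution under $m$ to a
random variable $Z$ in each of the following cases.
\begin{enumerate}
\item $a<1/2$. Here $B_n=\sqrt n$, and $Z$ has law $\cN(0,\sigma^2)$
for some $\sigma^2\geq0$.
\item $a=1/2$ and $c\neq0$. Here $B_n=\sqrt{c^2An(\ln n)^2/4}$, and $Z$
has law $\cN(0,1)$.
\item $a>1/2$ and $c\neq0$. Here $B_n=n^a\sqrt{a\ln n}$, and $Z$ has
characteristic function
\[
\exp\left(-A\,\Gamma(1-p)\cos\left(\frac{\pi p}2\right)|ct|^p
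\left(1-i\sgn(ct)\tan\left(\frac{\pi p}2\right)\right)\right).
\]
\item $a\geq1/2$, $c=0$, and $|f(\omega,x)-f(\omega,0)|\leq Cx^\gamma$
for some $\gamma>a-1/2$. Here $B_n=\sqrt n$, and $Z$ has law
$\cN(0,\sigma^2)$ for some $\sigma^2\geq0$.
\end{enumerate}
\end{thm}

In the last case, \cite[Theorem 5.1]{Gou07} requires
$\gamma>(\aM/a)(a-1/2)$, which implies our condition. Lipschitz
functions satisfy it with $\gamma=1$.

\subsection{Tails and moments}

\begin{lem}\label{lem:tail}
As $x\to\infty$, $m(\phi>x)\sim Ax^{-p}(\ln x)^{p/2}$. Moreover, if
$\gamma$ satisfies \eqref{eq:gamma}, then $f_Y-c\phi\in L^q(Y)$ for
$1\leq q<1/(a-\gamma)$.
\end{lem}

\begin{proof}
By \eqref{eq:phiX}, Proposition \ref{prop:Xn} and the continuity of
$h$,
\[
m(\phi>n)=\int_{S^1}\int_{1/2}^{(1+X_n(F\omega))/2}h(\omega,x)
\dd x\dd\omega\sim\frac{\xi_n}2\int_{S^1}h(\omega,1/2)\dd\omega,
\]
since the angles with $F\omega\notin\Omega_n$ contribute $o(\xi_n)$.
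This is the first assertion.

If $z=(\omega,x)\in Y$ and $\phi(z)=n+1$, then $Tz$ first meets $Y$ at
time $n$, and $f_Y(z)=f(z)+S_nf(Tz)$. So $(f_Y-c\phi)(z)$ is
$O(n^{1-\gamma/a}\ln^3n)$ if $F\omega\in\Omega_n$, and $O(n)$ in any
case. Therefore
\[
\int_Y|f_Y-c\phi|^q\dd m\leq C+
C\int_Y(\phi^{1-\gamma/a}\ln^3\phi)^q\dd m+
C\sum_nn^q\Leb(S^1\setminus\Omega_n).
\]
The series converges, and so does the integral when
$q(1-\gamma/a)<1/a$.
\end{proof}

Set $\rho(x)=e^{ix}-1-ix$ and $\Theta(x)=\min(|x|,x^2)$, so that
$|\rho'(x)|\leq\min(2,|x|)$ and $|\rho|\leq2\Theta$. The next lemma is
the same computation as for independent variables.

\begin{lem}\label{lem:exponent}
In cases 2 and 3, $n\int_Y\Theta(\phi/B_n)\dd m$ is bounded. For each
$t\in\R$, $n\int_Y\rho(tc\phi/B_n)\dd m$ converges to a number $\kappa$
with $e^\kappa=E(e^{itZ})$.
\end{lem}

\begin{proof}
Let $\nu_n(u)=n\,m(\phi>uB_n)$. For $\eta=\Theta$ and for
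$\eta=\rho(tc\,\cdot)$, Fubini's theorem gives
\[
n\int_Y\eta(\phi/B_n)\dd m=\int_0^\infty\eta'(u)\nu_n(u)\dd u,
\qquad|\eta'(u)|\leq C\min(1,u).
\]
Put $\delta_n=nB_n^{-p}(\ln B_n)^{p/2}$. By Lemma \ref{lem:tail},
$\nu_n(u)\sim A\delta_nu^{-p}$ for each $u>0$. Since
$\ln(2+uB_n)\leq C\ln(2+u)\ln B_n$, we also have
$\nu_n(u)\leq C\delta_nu^{-p}\ln(2+u)$ for all $u>0$ and all large $n$.

In case 3, $1<p<2$ and $\delta_n\to1$. Dominated convergence gives the
bound for $\Theta$ and, with $\zeta=-itc$, the limit
\[
\kappa=-A\zeta\int_0^\infty(e^{-\zeta u}-1)u^{-p}\dd u
=-A\,\Gamma(1-p)|ct|^pe^{-i\sgn(ct)\pi p/2}.
\]

In case 2, $p=2$ and $\delta_n\to0$, so
$\int_0^\infty\min(1,u^2)\nu_n(u)\dd u\to0$. On the other hand,
\[
\int_0^1u\,\nu_n(u)\dd u=\frac n{B_n^2}\int_0^{B_n}x\,m(\phi>x)\dd x
\sim\frac{An(\ln B_n)^2}{2B_n^2}\to\frac1{2c^2}.
\]
This gives the bound for $\Theta$. For $\eta=\rho(tc\,\cdot)$, we have
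$\eta'(u)=-t^2c^2u1_{u\leq1}+O(\min(1,u^2))$, whence $\kappa=-t^2/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

Let $\theta$ be a H\"older exponent of $f$; it is also one for $d$,
which dominates the usual distance. For $\psi\in\cH$ and $j<|\psi|$,
the map $T^j\circ\psi$ is a composition of inverse branches, hence
$1$-Lipschitz. Thus $\norm{f_Y\circ\psi}_\theta\leq C|\psi|$. Since
$\phi$ is integrable, \eqref{eq:regular} shows that $\cL f_Y$ is
H\"older, and it has mean zero by Kac's formula. By Lemma
\ref{lem:decay}, $\chi=\sum_{k\geq1}\cL^kf_Y$ is bounded. The function
\[
g=f_Y+\chi-\chi\circ T_Y
\]
satisfies $\cL g=\cL f_Y+\cL\chi-\chi=0$.

Fix $t\in\R$ and let $t_n=t/B_n$. As $\cL g=0$, the functions of
Theorem \ref{thm:abstract} are $G_n=n\cL\rho(t_ng)$. We check that they
are relatively compact in $L^1(Y)$, and that their integrals tend to a
number $\kappa$ with $e^\kappa=E(e^{itZ})$. Theorem \ref{thm:abstract}
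and L\'evy's continuity theorem will then conclude the proof.

\medskip
\emph{Cases 1 and 4.} In case 1, $\phi\in L^2$ by Lemma \ref{lem:tail},
and $|f_Y|\leq C\phi$. In case 4, we may assume that
$a-1/2<\gamma\leq a/2$, because $a<1$; Lemma \ref{lem:tail} then applies
with $q=2$. In both cases, $g\in L^2$. By dominated convergence,
$n\rho(t_ng)\to-t^2g^2/2$ in $L^1$. Hence $G_n$ converges in $L^1$, and
$\kappa=-\sigma^2t^2/2$ with $\sigma^2=\int_Yg^2\dd m$.

\medskip
\emph{Cases 2 and 3.} Let $G_n'=n\cL\rho(t_nc\phi)$. Since $\phi$ is
constant on each set $\psi(Y)$, \eqref{eq:regular} and Lemma
\ref{lem:exponent} give
\[
\norm{G_n'}_\theta\leq Cn\int_Y\Theta(\phi/B_n)\dd m\leq C.
\]
So the $G_n'$ are relatively compact in $L^1$ by the Arzel\`a--Ascoli
theorem, and their integrals have the required limit by Lemma
\ref{lem:exponent}. It remains to see that $G_n-G_n'\to0$ in $L^1$.

By Lemma \ref{lem:tail}, $r=g-c\phi$ belongs to $L^q$ for some $q>p$.
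We can thus take $q=2$ in case 2, and $p<q\leq2$ in case 3. In both
cases, $n|t_n|^q\to0$ and $\Theta(x)\leq|x|^q$. For $0<\epsilon\leq1$,
\[
|\rho(x+y)-\rho(x)|\leq|y|\min(2,|x|+|y|)\leq
2\epsilon\,\Theta(x)+2\epsilon^{-1}\Theta(y),
\]
as one sees by separating $|y|\leq\epsilon|x|$ from $|y|>\epsilon|x|$.
Apply this with $x=t_nc\phi$ and $y=t_nr$. Since $\cL$ does not
increase the $L^1$ norm,
\[
\norm{G_n-G_n'}_{L^1}\leq C\epsilon+
2\epsilon^{-1}n|t_n|^q\int_Y|r|^q\dd m.
\]
Let $n\to\infty$, and then $\epsilon\to0$.\qed

\appendix
\section{Concentration on the circle}\label{app}

McDiarmid's inequality \cite[Lemma 1.2]{McD89} is the following
statement. Let $W$ be a measurable real function of finitely many
independent random variables, and suppose that changing the $i$-th
variable alone changes $W$ by at most $c_i$. Then, for $s>0$,
$P(|W-EW|\geq s)\leq2\exp(-2s^2/\sum c_i^2)$.

\begin{lem}\label{lem:concentration}
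Let $v:S^1\to\R$ be $\theta$-H\"older with constant $H>0$. For
$k\geq1$ and $s>0$,
\[
\Leb\left\{\Bigl|\sum_{j<k}v\circ F^j-k\int v\Bigr|\geq sH\sqrt k
\right\}\leq2e^{-(1-4^{-\theta})^2s^2}.
\]
\end{lem}

\begin{proof}
Write $\omega=\sum_{i=1}^ke_i4^{-i}+4^{-k}e_{k+1}$, with
$e_1,\dots,e_k\in\{0,1,2,3\}$ and $e_{k+1}\in[0,1)$. These $k+1$
variables are independent under $\Leb$. Changing $e_i$ moves
$F^j\omega$ by at most $4^{j+1-i}$ if $j<i$, and does not move it if
$j\geq i$. So McDiarmid's inequality applies to
$\sum_{j<k}v\circ F^j$ with $c_i=H/(1-4^{-\theta})$, and $k+1\leq2k$
gives the stated bound.
\end{proof}

\end{document}
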